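\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}

\begin{document}

\title{Kaon mixing and lepton flavor violating baryon decays with a single generation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the six-dimensional model with a single fermion generation, lepton flavor violating baryon decays have so far been limited through $K_L\to\mu e$, which requires $1/R\gtrsim64$~TeV. We show that Kaluza-Klein gluons of unit winding, omitted in earlier estimates of kaon mixing, generate a left-right $\Delta S=2$ operator that needs no right-handed mixing. For the triangular quark mass matrices of the model, the $K_L$--$K_S$ mass difference then requires $1/R\gtrsim10^3$~TeV. The upper limits on the baryon decays, and on $K_L\to\mu e$ itself, fall by five orders of magnitude. We evaluate the main modes without form factor models and find, for example, $\mathrm{Br}(\Sigma^+\to p\mu^-e^+)\lesssim5\cdot10^{-21}$.
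\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preliminaries}

The Standard Model (SM) does not explain the replication of fermion families. In the model of Refs.~\cite{LT,FLT,FLNT}, the three generations are zero modes of one six-dimensional family, trapped by a vortex on a sphere of radius $R$. The generation number $N$ is an angular momentum on this sphere. Kaluza-Klein (KK) gauge bosons carry it, so they mediate processes that change flavor but conserve $N$.

The strongest known constraint comes from one such process, $K_L\to\mu e$:
\begin{equation}\label{old}
1/R\gtrsim64\ \text{TeV}
\end{equation}
\cite{FLNT}. Heavy meson decays give weaker limits \cite{LNNT}. Later studies with numerical wave functions found $1/R\gtrsim50$~TeV from the same kaon decay \cite{fit,gauge,Zprime}. Shkerin and Timiryasov \cite{ST} used Eq.~\eqref{old} to bound lepton flavor violating (LFV) baryon decays. They obtained $2.4\cdot10^{-15}$ for $\Sigma^+\to p\mu^-e^+$ and up to $1.5\cdot10^{-11}$ for beauty baryons. These decays have since been studied with general effective operators \cite{HTV,GHM,BRV}, where the limits are weaker because the couplings are unrelated.

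Kaon mixing has been considered harmless in this model, since it changes $N$ by two units. Reference~\cite{FLNT} estimated it from the gluon modes of zero winding and found limits of a few TeV. However, a gluon of unit winding couples to $\bar d_Rs_R$ with no mixing at all. The entire change of $N$ can then occur at the left-handed vertex, where it costs only the square of the Cabibbo angle. The resulting operator is chirally enhanced, and its coefficient contains the same KK sum $\zeta\approx0.4$ as the LFV amplitudes.

The goal of this paper is to compute this effect and its consequences. Under the conditions \eqref{Scond} and \eqref{Pcond} below, which cover the published mixing patterns and overlaps, we find
\begin{equation}\label{main}
\zeta R^2\lesssim2.9\cdot10^{-13}\ \text{GeV}^{-2},\qquad
1/R\gtrsim1.2\cdot10^3\ \text{TeV}.
\end{equation}
All LFV rates scale as $R^4$, so their upper limits decrease by a factor $10^5$.

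Several ingredients are known from other settings. The chiral enhancement of left-right operators goes back to Ref.~\cite{BBS}, and KK gluon contributions to kaon mixing were studied in five dimensions in Ref.~\cite{KK5}. Processes mediated by horizontal gauge bosons were classified by the change of generation number in Ref.~\cite{CH}. A horizontal $SU(2)$ is known to protect against flavor violation when the fermions involved rotate together \cite{BB}. What is new here is the unit-winding contribution in the vortex model and the limits that follow from it.

\subsection{Model features}

We use the couplings derived in Ref.~\cite{FLNT}. A gauge mode with angular momentum $l$ and winding $\pm k$ has mass squared $l(l+1)/R^2$. It connects generations $m$ and $n$ with $|m-n|=k$, with the SM coupling multiplied by
\begin{equation}
E^{l,k}_{mn}=\int du\,p_{mn}(u)\,Q_l^k ,\qquad u=\ln\tan\frac\theta2 .
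\end{equation}
Here $Q_l^k\propto P_l^k(\cos\theta)$ is normalized by $\int (Q_l^k)^2\sin\theta\,d\theta=2$. The real function $p_{mn}$ is the product of two zero-mode profiles, including the measure. It obeys $\int p_{nn}du=1$ and $p_{mn}^2\le p_{mm}p_{nn}$. As in Refs.~\cite{FLNT,LNNT,ST}, we take the same profiles for all fermion species, and we return to this point at the end of Sec.~\ref{three}.

At low energies the tower enters only through the sums
\begin{equation}\label{sums}
\langle p,p'\rangle_k=\sum_{l\ge1}\frac{\int p\,Q_l^k\,du\int p'Q_l^k\,du}{l(l+1)} .
\end{equation}
With $w_n=p_{nn}-p_{22}$, we need
\begin{equation}\label{zetas}
\begin{gathered}
\zeta=\langle p_{12},p_{12}\rangle_1,\qquad \zeta''=\langle p_{12},p_{23}\rangle_1,\\
\zeta_3=\langle p_{23},p_{23}\rangle_1,\qquad \zeta'=\langle p_{13},p_{13}\rangle_2,\\
\Delta=\langle w_1,w_1\rangle_0,\qquad \Delta_3=\langle w_3,w_3\rangle_0,\\
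\Delta'=\langle w_1,w_3\rangle_0 .
\end{gathered}
\end{equation}
The Cauchy-Schwarz inequality gives $\Delta'^2\le\Delta\Delta_3$.

These sums can be done in closed form. The functions $Q_l^k$ satisfy $(k^2-\partial_u^2)Q_l^k=l(l+1)\sin^2\theta\,Q_l^k$. By completeness, for $k\ge1$ the kernel in Eq.~\eqref{sums} is twice the Green function of $k^2-\partial_u^2$, so
\begin{equation}\label{green}
\langle p,p'\rangle_k=\frac1k\int du\,du'\,p(u)p'(u')\,e^{-k|u-u'|}.
\end{equation}
For $k=0$ and sources of zero total charge, the kernel is $-|u-u'|$. Integration by parts gives
\begin{equation}\label{Delta}
\Delta=2\int du\Big(\int_{-\infty}^u w_1\,du'\Big)^2,
\end{equation}
and similarly for $\Delta_3$. In particular, $\zeta,|\zeta''|,\zeta_3\le1$ and $\zeta'\le1/2$ for any profiles.

We assume that
\begin{equation}\label{Pcond}
|\zeta''|\le1.2\,\zeta,\qquad \Delta\le2\zeta,\qquad \zeta',\zeta_3,\Delta_3\le5\zeta .
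\end{equation}
These conditions hold in each of the following cases.

(i) References~\cite{FLNT,LNNT,ST} use $\zeta=0.4$, $\zeta''=0.47$ and $\zeta'=0.27$. The first two of these papers estimate $\Delta,\Delta_3\sim0.01$.

(ii) Table~1 of Ref.~\cite{gauge} lists the overlaps with $l\le5$ for the fit of Ref.~\cite{fit}. Adding these terms gives $\zeta\approx0.47$, $\zeta''\approx0.44$, $\Delta\approx0.007$ and $\Delta_3\approx0.27$.

(iii) The zero modes in a uniform magnetic field with three flux quanta give a solvable example. With $x=\tanh u$,
\begin{equation*}
p_{mn}du=c_mc_n(1+x)^{\frac{6-m-n}2}(1-x)^{\frac{m+n-2}2}dx,
\end{equation*}
where $c_1^2=c_3^2=3/8$ and $c_2^2=3/4$. Equations~\eqref{green} and \eqref{Delta} give $\zeta=\zeta_3=2/5$, $\zeta''=7/20$, $\zeta'=1/20$ and $\Delta=\Delta_3=9/20$. Thus $\Delta$ need not be small, which is why we allow a wide range for it.

The second feature we need is the down-quark mass matrix. In the basis of definite winding it is upper triangular, both in the original model \cite{FLNT} and in the fit \cite{fit}. We write
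\begin{equation}\label{diag}
S^\dagger M_DT=\mathrm{diag}(m_d,m_s,m_b),
\end{equation}
where $S$ rotates the left-handed quarks and $T$ the right-handed ones. In both versions the Cabibbo angle comes mainly from $S$, and we assume
\begin{equation}\label{Scond}
\begin{gathered}
0.22\le|S_{12}|,|S_{21}|\le0.25,\\
|S_{31}|\le0.014,\qquad |S_{32}|\le0.06 .
\end{gathered}
\end{equation}
In Ref.~\cite{FLNT} the left-handed up-quark rotation is almost diagonal. Agreement with data then requires $S$ to be close to the CKM matrix, which satisfies Eq.~\eqref{Scond}. The rotation of the fit, given in Ref.~\cite{gauge}, satisfies it as well.

\subsubsection*{Effective four-dimensional Lagrangian}

A flavor changing current $\bar\psi_i\gamma_\mu\psi_j$ of mass eigenstates enters the winding basis with the matrix $\Omega_{mn}=U^*_{mi}U_{nj}$, where $U$ is the rotation of that chiral field. By unitarity $\Omega$ is traceless.

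We integrate out the tower of a gauge boson with coupling $g_a$. The product of two different currents, with matrices $\Omega$ and $\Omega'$, appears in $-\mathcal L_{\rm eff}$ with the coefficient $g_a^2R^2Z(\Omega,\Omega')$ times the product of the gauge generators. The square of a single current has an extra factor $1/2$. Conservation of winding gives
\begin{align}
Z(\Omega,\Omega')={}&\zeta\,(\Omega_{21}\Omega'_{12}+\Omega_{12}\Omega'_{21})\nonumber\\
&+\zeta''(\Omega_{32}\Omega'_{12}+\Omega_{12}\Omega'_{32})\nonumber\\
&+\zeta''(\Omega_{21}\Omega'_{23}+\Omega_{23}\Omega'_{21})\nonumber\\
&+\zeta_3(\Omega_{32}\Omega'_{23}+\Omega_{23}\Omega'_{32})\nonumber\\
&+\zeta'(\Omega_{31}\Omega'_{13}+\Omega_{13}\Omega'_{31})\nonumber\\
&+\Delta\,\Omega_{11}\Omega'_{11}+\Delta_3\,\Omega_{33}\Omega'_{33}\nonumber\\
&+\Delta'(\Omega_{11}\Omega'_{33}+\Omega_{33}\Omega'_{11}).\label{Z}
\end{align}
The last two lines come from the modes of zero winding, after $\Omega_{22}$ and $\Omega'_{22}$ are eliminated by tracelessness. The estimate of kaon mixing in Ref.~\cite{FLNT} kept only the term with $\Delta$.

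\section{Kaon mixing}

\subsection{General consideration}

For the currents $\bar d\gamma_\mu s$ of the two chiralities,
\begin{equation}
\Omega^L_{mn}=S^*_{m1}S_{n2},\qquad \Omega^R_{mn}=T^*_{m1}T_{n2}.
\end{equation}
We write $Z_{LR}=Z(\Omega^L,\Omega^R)$, and similarly $Z_{LL}$ and $Z_{RR}$. The relevant operators are
\begin{equation*}
\begin{gathered}
O_1=(\bar d_L\gamma_\mu s_L)^2,\qquad \tilde O_1=(\bar d_R\gamma_\mu s_R)^2,\\
O_4=(\bar d_R^\alpha s_L^\alpha)(\bar d_L^\beta s_R^\beta),\qquad
O_5=(\bar d_R^\alpha s_L^\beta)(\bar d_L^\beta s_R^\alpha).
\end{gathered}
\end{equation*}
After the color and Dirac Fierz rearrangements, KK gluon exchange gives
\begin{multline}\label{H}
\mathcal H=g_s^2R^2\Big[\tfrac16\big(Z_{LL}O_1+Z_{RR}\tilde O_1\big)\\
+Z_{LR}\big(-O_4+\tfrac13O_5\big)\Big].
\end{multline}

We evolve the coefficients $C_i$ from the matching scale $M$ to 3~GeV at leading order \cite{BMZ}:
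\begin{equation}
\begin{gathered}
C_1\to\eta\,C_1,\qquad C_5\to\eta^{1/2}C_5,\\
C_4\to\eta^{-4}C_4+\tfrac13(\eta^{-4}-\eta^{1/2})C_5,
\end{gathered}
\end{equation}
where
\begin{equation*}
\eta=\Big[\frac{\alpha_s(M)}{\alpha_s(m_t)}\Big]^{\frac6{21}}
\Big[\frac{\alpha_s(m_t)}{\alpha_s(m_b)}\Big]^{\frac6{23}}
\Big[\frac{\alpha_s(m_b)}{\alpha_s(3\,\text{GeV})}\Big]^{\frac6{25}} .
\end{equation*}
We take $M=2000$~TeV and $\alpha_s=0.0506$, $0.108$, $0.225$, $0.254$ at the four scales. Then $g_s^2(M)=0.636$ and $\eta=0.646$. At 3~GeV,
\begin{equation*}
C_4=-5.19\,g_s^2R^2Z_{LR},\qquad C_5=0.268\,g_s^2R^2Z_{LR}.
\end{equation*}
The choice of $M$ matters little, because $g_s^2\eta^{-4}\propto\alpha_s(M)^{-1/7}$.

The mixing amplitude is
\begin{multline}
M_{12}=m_Kf_K^2\Big[\tfrac13B_1(C_1+\tilde C_1)\\
+r\big(\tfrac14B_4C_4+\tfrac1{12}B_5C_5\big)\Big].
\end{multline}
Here $f_K=155.7$~MeV, and $r=m_K^2/(m_s+m_d)^2=31.3$ for $m_s+m_d=89$~MeV at 3~GeV. We use the lattice values $B_1=0.506$, $B_4=0.78$ and $B_5=0.49$ \cite{ETM}. Other determinations give a larger $B_4$ \cite{FLAG}, which would strengthen the bound. We obtain
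\begin{equation}\label{M12}
\begin{gathered}
2M_{12}=-0.48\ \text{GeV}^3\,R^2Z_K,\\
Z_K=Z_{LR}-5.8\cdot10^{-4}(Z_{LL}+Z_{RR}).
\end{gathered}
\end{equation}
Electroweak KK bosons change the left-right term by less than one percent. We omit the exchange of scalars and of the vortex gauge field, as was done in Ref.~\cite{FLNT}.

We require, also as in Ref.~\cite{FLNT}, that the new contribution not exceed the measured mass difference $\Delta m_K=3.484\cdot10^{-15}$~GeV \cite{PDG}. This bounds $\mathrm{Re}\,M_{12}$. The same requirement for $\varepsilon_K$ gives $|\mathrm{Im}\,M_{12}|\le\sqrt2|\varepsilon_K|\Delta m_K$, which is much tighter. Hence, for any phase,
\begin{equation}\label{crit}
R^2|Z_K|\le7.2\cdot10^{-15}\ \text{GeV}^{-2}.
\end{equation}
As a check, Eq.~\eqref{crit} corresponds to $|C_4(M)|\le4.6\cdot10^{-15}$~GeV$^{-2}$. The general analysis of Ref.~\cite{UTfit} found $3.6\cdot10^{-15}$~GeV$^{-2}$ for the real part.

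\subsection{An example: two generations}\label{two}

The mechanism is clearest without the third generation. In this subsection the mass matrix is arbitrary. Let $\theta_L,\theta_R\in[0,\pi/2]$ be the angles of $S$ and $T$.

For any $2\times2$ unitary rotation, $\Omega_{12}\Omega_{21}=\Omega_{11}\Omega_{22}=-\Omega_{11}^2$. We can therefore define complex numbers $y$ and $z$ by
\begin{equation*}
y^2=-\Omega^L_{21}\Omega^R_{12},\quad z^2=-\Omega^L_{12}\Omega^R_{21},\quad yz=\Omega^L_{11}\Omega^R_{11}.
\end{equation*}
Their moduli are $|y|=\sin\theta_L\cos\theta_R$ and $|z|=\cos\theta_L\sin\theta_R$. Since $0\le\Delta\le2\zeta$, we may put $\Delta=2\zeta\cos\gamma$ with real $\gamma$. Equation~\eqref{Z} becomes
\begin{equation}
Z_{LR}=\Delta\,yz-\zeta(y^2+z^2)=-\zeta(y-e^{i\gamma}z)(y-e^{-i\gamma}z).
\end{equation}
Each bracket has modulus at least $\big||y|-|z|\big|$, so
\begin{equation}\label{twogen}
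|Z_{LR}|\ge\zeta\sin^2(\theta_L-\theta_R).
\end{equation}

The zero-winding term $\Delta\,yz$ vanishes with $\theta_R$, but the unit-winding term $\zeta y^2$ does not. For a triangular matrix, $\tan\theta_R=(m_d/m_s)\tan\theta_L$, as shown below, and so $|Z_{LR}|\approx\zeta\sin^2\theta_L$.

The remaining terms are $Z_{LL}=(\Delta-2\zeta)(\Omega^L_{11})^2$ and its right-handed analog. Each is at most $\zeta/2$ in modulus. Equations~\eqref{M12}, \eqref{crit} and \eqref{twogen} then show that the old limit \eqref{old} can be approached only if $|\theta_L-\theta_R|<0.03$.

\subsection{Three generations}\label{three}

We now keep all three generations and allow arbitrary phases. The first column of an upper triangular $M_D$ has only the entry $M_{11}$, and the last row has only $M_{33}$. From Eq.~\eqref{diag}, $M_D^\dagger S=T\,\mathrm{diag}(m_j)$ and $M_DT=S\,\mathrm{diag}(m_j)$. These give the exact relations
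\begin{equation}\label{tri}
m_jT_{1j}=M_{11}^*S_{1j},\qquad M_{33}T_{3j}=m_jS_{3j}.
\end{equation}
Eliminating $M_{11}$ and $M_{33}$, and using $|T_{ij}|\le1$, we find
\begin{equation}
|T_{1j}|\le\frac{m_d}{m_j}\Big|\frac{S_{1j}}{S_{11}}\Big|,\qquad
|T_{3j}|\le\frac{m_j}{m_b}\Big|\frac{S_{3j}}{S_{33}}\Big| .
\end{equation}

Unitarity and Eq.~\eqref{Scond} imply $0.968\le|S_{11}|\le0.9755$, $|S_{22}|\le0.9755$, $|S_{33}|\ge0.998$ and $|S_{13}|\le0.062$. With $m_d/m_s<0.051$ and $m_s/m_b<0.019$, it follows that
\begin{equation*}
\begin{gathered}
|T_{12}|,|T_{21}|\le0.0132,\\
|T_{32}|\le1.2\cdot10^{-3},\qquad |T_{31}|\le1.4\cdot10^{-5}.
\end{gathered}
\end{equation*}
The bound on $T_{21}$ uses $|T_{21}|^2\le|T_{12}|^2+|T_{13}|^2$. Entry by entry, we then have
\begin{align*}
|\Omega^L|&\le\begin{pmatrix}0.244&0.952&0.059\\0.0625&0.244&0.015\\0.0035&0.01366&0.00084\end{pmatrix},\\
|\Omega^R|&\le\begin{pmatrix}0.0132&1&1.2\cdot10^{-3}\\1.8\cdot10^{-4}&0.0132&1.6\cdot10^{-5}\\2\cdot10^{-7}&1.4\cdot10^{-5}&2\cdot10^{-8}\end{pmatrix}.
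\end{align*}
We also have the lower bounds $|\Omega^L_{21}|\ge0.0484$ and $|\Omega^R_{12}|\ge0.9998$.

Only three terms of Eq.~\eqref{Z} are sizable:
\begin{equation}
Z_{LR}=\big(\zeta\,\Omega^L_{21}+\zeta''\Omega^L_{32}\big)\Omega^R_{12}
+\Delta\,\Omega^L_{11}\Omega^R_{11}+\delta Z .
\end{equation}
Inserting the two matrices and Eq.~\eqref{Pcond} in the other terms gives $|\delta Z|<3\cdot10^{-4}\zeta$. In the same way, $|Z_{LL}|+|Z_{RR}|<0.3\,\zeta$. By the triangle inequality,
\begin{equation}\label{lower}
\begin{aligned}
|Z_K|&\ge0.0479\,\zeta-0.01366\,|\zeta''|-0.00323\,\Delta\\
&\ge0.025\,\zeta .
\end{aligned}
\end{equation}
Together with Eq.~\eqref{crit}, this gives the bound on $\zeta R^2$ in Eq.~\eqref{main}. The bound on $1/R$ follows for $\zeta=0.4$. At $1/R=64$~TeV the new contribution would be more than 300 times the measured $\Delta m_K$.

Equation~\eqref{lower} takes the least favorable phases. For comparison, we can use the real mixing matrices of the fit \cite{fit}, as printed in Ref.~\cite{gauge}. They give
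\begin{equation*}
Z_{LR}\approx-0.060\,\zeta+0.013\,\zeta''+0.012\,\Delta .
\end{equation*}
With the overlaps of case (ii) for both chiralities, $Z_{LR}\approx-0.022$ and $1/R\gtrsim1.7\cdot10^3$~TeV. That fit adopted $1/R=100$~TeV. The sign is such that the new term adds to the short-distance SM contribution.

\subsubsection*{Dependence on the assumptions}

If the new contribution is allowed to reach $n\,\Delta m_K$, the bound on $\zeta R^2$ is multiplied by $n$ and the branching ratios below by $n^2$. Restoring Eq.~\eqref{old} would require a cancellation against unrelated contributions to one part in 300.

A CP violating phase strengthens the result. Let $\alpha$ be the phase of $M_{12}$ in the convention where $V_{ud}^*V_{us}$ is real. If $|\sin\alpha|>0.0063$, then $\varepsilon_K$ multiplies the bound on $\zeta R^2$ by $0.0063/|\sin\alpha|$. We do not use this gain.

The limit applies to $\zeta R^2$, which is the combination that enters the LFV amplitudes. A common reduction of the overlaps, as considered in Ref.~\cite{Zprime}, therefore allows a larger $R$ but not larger LFV rates.

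If the species have different profiles, the sums in $Z_{LR}$ contain one doublet and one singlet quark profile. The argument then bounds the mixed quantity $\zeta_{QD}R^2$, provided the mixed sums obey the analog of Eq.~\eqref{Pcond} in modulus. By Eq.~\eqref{green}, each quark-lepton sum with $k\ge1$ is at most one. Each LFV coupling can thus exceed the limit used below by at most a factor $1/\zeta_{QD}$.

\section{Baryon decays}

\subsection{General consideration}

Following Ref.~\cite{ST}, we consider decays with $\Delta N=0$ and evaluate their couplings at zeroth order in the mixing angles. Exchange of the $W^3$ and hypercharge towers, equivalent to that of the $Z$ and photon towers, gives
\begin{equation}\label{Lsl}
\begin{gathered}
\mathcal L_{\rm eff}=-G\sum_{a,b=L,R}c_{ab}\,(\bar q'_a\gamma^\mu q_a)(\bar\ell_b\gamma_\mu e_b)+\text{h.c.},\\
c_{ab}=g^2T_3^{q_a}T_3^{e_b}+g'^2Y^{q_a}Y^{e_b}.
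\end{gathered}
\end{equation}
By Eq.~\eqref{Z}, $G=\zeta R^2$ for $s\to d\mu^-e^+$ and $c\to u\mu^-e^+$. For $b\to s\mu^-e^+$ we have $G=\zeta''R^2$, and for $b\to d\tau^-e^+$ we have $G=\zeta'R^2$.

Define
\begin{equation}
\kappa_{V,A}=(c_{LL}\pm c_{RL})^2+(c_{LR}\pm c_{RR})^2 .
\end{equation}
With $g^2=0.425$ and $g'^2=0.128$, taken at the $Z$ mass, we find
\begin{align}
\kappa_A&=\frac{(g^2-g'^2)^2}{16}+\frac{g'^4}4=0.0096,\nonumber\\
\kappa_V^{d}&=\frac{(3g^2+g'^2)^2}{144}+\frac{g'^4}{36}=0.0141,\\
\kappa_V^{u}&=\frac{(3g^2+5g'^2)^2}{144}+\frac{25g'^4}{36}=0.0368.\nonumber
\end{align}
The superscript distinguishes down-type and up-type quarks. The value of $\kappa_A$ is the same for both.

Form factors can be eliminated by isospin, in the spirit of the Grossman-Nir bound \cite{GN}. Consider a decay $h\to h'\mu^-e^+$, summed over spins, and neglect $m_e$. The two lepton chiralities then do not interfere. After integration over the lepton momenta at fixed total momentum $q$, each gives the same symmetric tensor as a $\mu\nu$ pair.

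By parity, the interference of the vector and axial hadronic currents is proportional to $\epsilon^{\mu\nu\rho\sigma}P_\rho q_\sigma$, where $P$ is the momentum of $h$. It is antisymmetric and drops out. Hence
\begin{equation}
\Gamma(h\to h'\mu^-e^+)=G^2(\kappa_VI_V+\kappa_AI_A),
\end{equation}
where $I_V,I_A\ge0$ are the rates of the two currents at unit coupling.

Let $\tilde h$ and $\tilde h'$ be obtained from $h$ and $h'$ by exchanging $u$ and $d$. This exchange turns the transition $s\to d$ into $s\to u$, and $c\to u$ into $c\to d$. In the isospin limit the SM decay of $\tilde h$ therefore contains the same integrals:
\begin{equation}
\Gamma(\tilde h\to\tilde h'\mu\nu)=8G_F^2|V|^2(I_V+I_A),
\end{equation}
with $V=V_{us}$ or $V_{cd}$. For any form factors,
\begin{equation}\label{iso}
\kappa_A\le\frac{8G_F^2|V|^2}{G^2}\,
\frac{\Gamma(h\to h'\mu^-e^+)}{\Gamma(\tilde h\to\tilde h'\mu\nu)}\le\kappa_V .
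\end{equation}

The same argument applies to $K_L\to\mu e$, where $I_V=0$. Summing over the lepton charges,
\begin{equation}\label{KL}
\mathrm{Br}(K_L\to\mu e)=\frac{\kappa_A\zeta^2R^4}{8G_F^2|V_{us}|^2}\,
\frac{\tau_{K_L}}{\tau_{K^+}}\,\mathrm{Br}(K^+\to\mu\nu).
\end{equation}
At $1/R=64$~TeV this gives $4.4\cdot10^{-12}$, close to the experimental limit $4.7\cdot10^{-12}$ \cite{PDG}, which checks the normalization. With Eq.~\eqref{main} it gives instead
\begin{equation}
\mathrm{Br}(K_L\to\mu e)\lesssim4\cdot10^{-17}.
\end{equation}

\subsection{An example: decays of $\Sigma$-baryons}

The isospin partner of $\Sigma^+\to p\mu^-e^+$ is $\Sigma^-\to n\mu^-\bar\nu$, with branching ratio $4.5\cdot10^{-4}$ \cite{PDG}. The lifetime ratio is $\tau_{\Sigma^+}/\tau_{\Sigma^-}=0.542$. Equation~\eqref{main} gives $G^2/(8G_F^2|V_{us}|^2)\lesssim1.53\cdot10^{-15}$, and Eq.~\eqref{iso} then yields
\begin{equation}
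\mathrm{Br}(\Sigma^+\to p\mu^-e^+)\lesssim5.3\cdot10^{-21}.
\end{equation}

By isospin, the width of $\Sigma^0\to n\mu^-e^+$ is half that of the $\Sigma^+$ mode. Its branching ratio is far smaller because $\tau_{\Sigma^0}=7.4\cdot10^{-20}$~s. The decay $\Lambda\to n\mu^-e^+$ is bounded in the same way by $\mathrm{Br}(\Lambda\to p\mu^-\bar\nu)=1.5\cdot10^{-4}$ \cite{PDG}.

In all three cases the LFV mode has slightly less phase space than its partner, so the mass splittings lower the rate. The limits are collected in Table~\ref{tab}.

\subsection{Charmed and beauty baryons}

\subsubsection*{Charmed baryons}

The partner of $\Lambda_c^+\to p\mu^-e^+$ is $\Lambda_c^+\to n\mu^+\nu$. Lattice QCD gives its width as $0.396\,|V_{cd}|^2\ \text{ps}^{-1}$, with an error of about $7\%$ \cite{Meinel}. With $\tau_{\Lambda_c}=0.203$~ps and $\kappa_V^u$, Eq.~\eqref{iso} gives
\begin{equation}
\mathrm{Br}(\Lambda_c^+\to p\mu^-e^+)\lesssim2.3\cdot10^{-19}.
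\end{equation}

The widths of the other charmed baryons in Ref.~\cite{ST} are also proportional to $\zeta^2R^4$. Whatever form factors are used, replacing Eq.~\eqref{old} by Eq.~\eqref{main} multiplies each limit by $9\cdot10^{-6}$.

\subsubsection*{Beauty baryons}

The same factor applies to every exclusive beauty mode. We can also bound all of these modes at once by the inclusive rate. At leading order in the heavy quark expansion \cite{HQE}, for any weakly decaying beauty baryon $H_b$,
\begin{equation}\label{incl}
\Gamma(H_b\to X\ell^-e^+)=\frac{G^2m_b^5}{3072\pi^3}(\kappa_V^d+\kappa_A)\,f\Big(\frac{m_\ell^2}{m_b^2}\Big),
\end{equation}
where $f(x)=1-8x+8x^3-x^4-12x^2\ln x$. Radiative and power corrections are expected at the level of tens of percent.

We take $m_b=4.8$~GeV and $\tau_{H_b}\le1.7$~ps. For $b\to s\mu^-e^+$, we have $|G|\le1.2\,\zeta R^2$ and $f\approx1$. For $b\to d\tau^-e^+$, we use $\zeta'/\zeta=0.27/0.4$ as in Ref.~\cite{ST}, and $f=0.37$. The results are in Table~\ref{tab}. In each case the limit on the sum of all channels lies at least three orders of magnitude below the earlier limit on any single channel.

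\begin{table}[t]
\caption{Upper limits on branching ratios. In the last two rows, the middle column gives the range of the exclusive limits of Ref.~\cite{ST}, and the last column bounds the inclusive rate.}
\label{tab}
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Decay & Ref.~\cite{ST} & This work\\
\hline
$\Sigma^+\to p\mu^-e^+$ & $2.4\cdot10^{-15}$ & $5.3\cdot10^{-21}$\\
\hline
$\Sigma^0\to n\mu^-e^+$ & $1.3\cdot10^{-24}$ & $2.4\cdot10^{-30}$\\
\hline
$\Lambda\to n\mu^-e^+$ & not given & $3.2\cdot10^{-21}$\\
\hline
$\Lambda_c^+\to p\mu^-e^+$ & $4.6\cdot10^{-14}$ & $2.3\cdot10^{-19}$\\
\hline
$H_b\to X_s\mu^-e^+$ & $(2.3\text{--}12)\cdot10^{-12}$ & $2.0\cdot10^{-16}$\\
\hline
$H_b\to X_d\tau^-e^+$ & $(0.026\text{--}15)\cdot10^{-12}$ & $2.3\cdot10^{-17}$\\
\hline
\end{tabular}
\end{center}
\end{table}

\section{Conclusions}

Approximate conservation of generation number does not make kaon mixing harmless in the single-generation model. Gluon modes of unit winding produce a left-right operator with coefficient close to $g_s^2\zeta R^2\sin^2\theta_C$. For the triangular mass matrices of the model, this raises the limit on $1/R$ from $50$--$64$~TeV to about $10^3$~TeV. The allowed rates of LFV baryon decays fall by a factor $10^5$. The decay $K_L\to\mu e$, regarded so far as the main signature of the model, is pushed five orders of magnitude below its experimental limit.

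The result rests on the triangular form of $M_D$, on the conditions \eqref{Pcond} and \eqref{Scond}, and on the absence of a fine cancellation in $\Delta m_K$. It is obtained at tree level with leading-order running, so the numerical limits are indicative at the level of a factor of about two in the branching ratios.

The bound does not cover every conceivable mass matrix. As Sec.~\ref{two} shows for two generations, larger LFV rates require the left- and right-handed down-quark angles to be closer to each other than a triangular matrix with Cabibbo mixing allows. An observation of any of these decays at foreseeable sensitivity would therefore exclude the quark mass structure used in the model so far.

\end{document}
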